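\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\GL{\mathbf{GL}}
\def\1{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\Sh{\mathrm{Sh}}
\def\Irr{\mathrm{Irr}}
\def\hd{\mathrm{hd}}
\def\PsiZ{\Psi_{\mathrm{Z}}}
\def\PsiP{\Psi_{\mathrm{P}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Si}{Si}

\begin{document}

\title{The Shintani and Sczech cocycles on $\GL_n$: \\ restriction to a line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Charollois, Dasgupta and Greenberg on the Shintani cocycle for $\GL_n(\Q)$. The cocycle relation for perturbed cones, degenerate cases included, is obtained by counting the endpoints of an interval.

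We then compare the Shintani and Sczech cocycles. Sczech's series is essentially the Fourier series of a cone generating function, and his $Q$-summation is a Dirichlet integral along a line of direction $Q$. The Dirichlet--Jordan theorem therefore gives both its convergence and its value, and Sczech's evaluation of these sums is not needed.

For completeness, we also derive the integrality of the smoothed cocycle directly by the method of Cassou-Nogu\`es.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper concerns the $(n-1)$-cocycle on $\Gamma=\GL_n(\Q)$ that Charollois, Dasgupta and Greenberg \cite{CDG} built from simplicial cones, following Solomon, Hu and Hill (\cite{So}, \cite{HS}, \cite{Hi}). An irrational vector $Q$ decides which faces belong to each cone. The two main results of \cite{CDG} are that this rule yields a cocycle, and that its average over $\pm Q$ is cohomologous to Sczech's Eisenstein cocycle \cite{Sc} up to a polar term.

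We prove both results in their original generality. In each case we restrict a function to a line and examine its one-sided limits. A last section treats the integrality of the smoothed cocycle. We do not revisit the applications to fundamental domains and $L$-functions.

The rest of the introduction describes the arguments and their sources. The three proofs are independent of one another and share only the definitions of Section~\ref{s:shintani} and formula \eqref{e:psish}. No lemma of \cite{CDG}, \cite{CD}, \cite{Hi} or \cite{Sc} is used.

\subsection*{The cocycle relation}

Let $\Phi_\Sh(A_1,\dots,A_n)(Q)$ be the signed characteristic function of the $Q$-perturbed cone on the first columns of the matrices $A_i\in\Gamma$.

\begin{ithm}[{\cite[Theorems 1.1 and 1.6]{CDG}}] \label{i:cocycle}
Modulo wedges, $\Phi_\Sh$ is a homogeneous $(n-1)$-cocycle on $\Gamma$. For generators in the positive orthant, the cocycle relation holds exactly.
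\end{ithm}

The precise statements are Theorem~\ref{t:relation} and Corollary~\ref{c:phi}. The proof in \cite{CDG} quotes \cite[Proposition 2]{Hi} for vectors in general position and reaches the other configurations by induction on the dimension. We need neither step. The expressions of a point as a combination of $n+1$ spanning vectors form a line, and the positive expressions form an interval in it. The cones containing the point correspond to the endpoints of this interval, and the two ends carry opposite signs.

Moving along a linear relation until a coefficient vanishes is an old device. It proves Carath\'eodory's theorem and underlies the two triangulations of a circuit \cite[\S2.4]{DRS}. The perturbation by $Q$ is attributed in \cite{CDG} to Colmez. Yamamoto \cite{Ya} and K\"oppe--Verdoolaege \cite{KV} use it, as we do, to extend identities from generic points to all points. For a dual relation see Morain \cite{Mo}, and for a formulation by spherical chains see Xu \cite{Xu}.

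\subsection*{Sczech's cocycle and Fourier series}

Let $\Psi_\Sh$ be the generating series of $\Phi_\Sh$, and let $\Psi_\Sh^+$ be its average over $\pm Q$. Write $\PsiZ$ for Sczech's cocycle and $\PsiP$ for the polar cocycle. They take values in a module $\cF$ recalled in Section~\ref{s:series}.

\begin{ithm}[{\cite[Theorem 3.1]{CDG}}] \label{i:compare}
In $H^{n-1}(\Gamma,\cF)$ one has $[\PsiZ]=[\Psi_\Sh^+]+[\PsiP]$.
\end{ithm}

The only earlier proof for general $n$ known to us is that of \cite{CDG}. It takes the convergence and the closed form of the $Q$-sums from \cite[Theorem 2]{Sc}, and their behavior on sublattices from the proof of \cite[Lemma 7]{Sc}. It then matches the closed form with the perturbed cone one face at a time.

Proposition~\ref{p:fourier} and its corollary replace these steps. The generating function of a cone over the coset $v+\Z^n$ is periodic in $v\in\R^n$, and its Fourier coefficients are Sczech's rational functions. Keeping the frequencies $x$ with $|xQ|<t$ amounts to convolving with the Dirichlet kernel along $v+\R Q$. The limit is the mean of the two one-sided limits at $v$, and these are the perturbations by $Q$ and $-Q$. This accounts for the average $\Psi_\Sh^+$. The polar cocycle accounts for the frequency $x=0$, which Sczech omits.

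Poisson summation for cones is well known \cite{BBDKV}. De Mello Bezerra \cite{Be} has recently used it to relate Sczech's rational functions to Shintani's series, in a comparison with the topological polylogarithm. What we add is the pointwise treatment of $Q$-summation at the discontinuities. Passing to a sublattice by averaging over a torus is Sczech's idea. Our coboundary is, up to the order of the vertices, that of \cite[\S3.4]{CDG}. We verify it by the prism identity of topology \cite[proof of Theorem 2.10]{Ha}, a form of which Yamamoto \cite{Ya} applied to cones.

\subsection*{Smoothing}

Let $\ell$ be a prime and let $\Psi_{\Sh,\ell}$ be the cocycle smoothed at $\ell$.

\begin{ithm}[{\cite[Theorem 4.7]{CDG}}] \label{i:integral}
If the norm form $f_M$ maps $v+(\frac1\ell\Z\oplus\Z^{n-1})$ into $\Z[1/\ell]$, then $\Delta^{(k)}\Psi_{\Sh,\ell}(A,M,Q,v)\in\Z[1/\ell]$ for all $k\ge0$.
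\end{ithm}

In \cite{CDG} this is reduced, through a formula in Dedekind sums, to \cite[Theorem 4]{CD}. The argument of Cassou-Nogu\`es \cite{CN} applies without that reduction, and we record it in Section~\ref{s:integral} with no claim of novelty. See also \cite[\S4]{DS} on the integrality of this cocycle.

\section{The Shintani cocycle} \label{s:shintani}

\subsection{Perturbed cones}

For linearly independent $v_1,\dots,v_r\in\R^m$, put $C(v_1,\dots,v_r)=\sum\R_{>0}v_i$, with $C(\emptyset)=\{0\}$. For $r\ge1$, the set $\R v_1+C(v_2,\dots,v_r)$ is called a \emph{wedge}. Write $\cL_\R$ for the group of functions generated by the characteristic functions of wedges.

Given $Q=\sum q_iv_i$ with every $q_i\ne0$, set
\[
c_Q(v_1,\dots,v_r)(w)=\lim_{\epsilon\to0^+}\1_{C(v_1,\dots,v_r)}(w+\epsilon Q).
\]
This is the characteristic function of
\begin{equation} \label{e:cq}
C_Q=\Big\{\sum w_iv_i:\ w_i\ge0\text{ if }q_i>0,\quad w_i>0\text{ if }q_i<0\Big\},
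\end{equation}
a disjoint union of open cones. For dependent vectors we put $c_Q=0$.

\subsection{The endpoints of an interval}

\begin{theorem} \label{t:relation}
Let $n\ge1$. Suppose that the nonzero vectors $v_0,\dots,v_n\in\R^m$ span a space $V$ of dimension at most $n$, and that $Q\in V$ lies in the span of no $n-1$ of them. With determinants taken in a fixed basis of $V$, the function
\[
S=\sum_{i=0}^n(-1)^i\sgn\det(v_0,\dots,\hat v_i,\dots,v_n)\,c_Q(v_0,\dots,\hat v_i,\dots,v_n)
\]
belongs to $\cL_\R$. If all the $v_i$ lie in $(\R_{>0})^m$, then $S=0$.
\end{theorem}

\begin{proof}
The hypothesis on $Q$ forces $\dim V=n$, and $S$ vanishes outside $V$. Put $\lambda_i=(-1)^i\det(v_0,\dots,\hat v_i,\dots,v_n)$. By Cramer's rule,
\begin{equation} \label{e:cramer}
\lambda_0v_0+\dots+\lambda_nv_n=0,
\end{equation}
and every relation among the $v_i$ is a multiple of this nontrivial one.

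Call $w\in V$ \emph{generic} if it lies in the span of no $n-1$ of the $v_i$. Fix a generic $w=\sum x_iv_i$. For every real $t$ we have
\[
w=\sum_{i=0}^n(x_i+t\lambda_i)v_i,
\]
and at most one of these coefficients is zero. Let $\chi$ be the characteristic function of the interval of $t$ on which they are all positive. It can jump only at the distinct points $t_i=-x_i/\lambda_i$, where $\lambda_i\ne0$. At $t_i$ the $i$th coefficient changes sign, while the others are the nonzero coordinates of $w$ in the basis $(v_j)_{j\ne i}$. The jump at $t_i$ is therefore $\sgn\lambda_i$ if $w\in C(v_j:j\ne i)$, and $0$ otherwise. Adding the jumps gives
\begin{equation} \label{e:ends}
\sum_{\lambda_i\ne0}\sgn(\lambda_i)\,\1_{C(v_j:\,j\ne i)}(w)=\chi(+\infty)-\chi(-\infty).
\end{equation}
For arbitrary $w\in V$, the point $w+\epsilon Q$ is generic for all but finitely many $\epsilon$. So $S(w)$ is the limit of \eqref{e:ends} at $w+\epsilon Q$ as $\epsilon\to0^+$.

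If two of the $\lambda_i$ have opposite signs, then $\chi(\pm\infty)=0$, and hence $S=0$. By \eqref{e:cramer}, this is the case when the $v_i$ lie in the positive orthant.

Otherwise the nonzero $\lambda_i$ share a sign $s$. Let $J=\{j:\lambda_j=0\}$, and let $W\ne0$ be the span of the $v_i$ with $i\notin J$. The $v_j$ with $j\in J$ give a basis of $V/W$. The right side of \eqref{e:ends} is $s$ if $x_j>0$ for all $j\in J$, and $0$ if not. Applying \eqref{e:cq} in $V/W$, we find that $sS$ is the characteristic function of a disjoint union of sets $W+C(v_j:j\in I)$ with $I\subset J$. Each of these is a disjoint union of wedges: write $W$ as a direct sum of lines, and cut every line but one into two open rays and the origin.
\end{proof}

\subsection{The cocycle on $\GL_n(\Q)$}

From now on $m=n\ge2$. Let $\R^n_\Irr$ be the set of column vectors whose entries are linearly independent over $\Q$, and let $\cQ=\R^n_\Irr/\R_{>0}$. Let $\cK$ be the group generated by the characteristic functions of open cones with rational generators, and put $\cL=\cK\cap\cL_\R$. The group $\Gamma$ acts on $\cK$ by $(\gamma c)(w)=\sgn(\det\gamma)c(\gamma^{-1}w)$. It acts on the group $\cN$ of maps $G\colon\cQ\to\cK/\cL$ by $(\gamma G)(Q)=\gamma\,G(\gamma^{-1}Q)$.

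For $A=(A_1,\dots,A_n)\in\Gamma^n$, we always write $\sigma_i$ for the first column of $A_i$, and $\sigma=(\sigma_1,\dots,\sigma_n)$. Define
\[
\Phi_\Sh(A)(Q)=\sgn(\det\sigma)\,c_Q(\sigma).
\]

\begin{cor} \label{c:phi}
The function $\Phi_\Sh$ lies in $Z^{n-1}(\Gamma,\cN)$.
\end{cor}

\begin{proof}
Equivariance follows from $c_{\gamma Q}(\gamma\sigma)(\gamma w)=c_Q(\sigma)(w)$. If $n+1$ first columns fail to span $\R^n$, every term of the cocycle relation is zero. If they span it, Theorem~\ref{t:relation} applies, because $Q$ lies in no rational hyperplane.
\end{proof}

\subsection{Generating series} \label{s:series}

We recall the coefficient module of \cite{CDG}. The letters $x,y,z$ now denote row vectors. Let $\cM$ be the set of $n\times n$ matrices with all columns in $\R^n_\Irr$. Let $\R((z))^\hd$ be the ring of quotients $g/p$, where $g\in\R[[z]]$ and $p$ is a homogeneous polynomial in which each monomial $z_j^{\deg p}$ occurs. A nonsingular integer matrix $\gamma$ acts on functions $G\colon\cM\times\cQ\times\Q^n/\Z^n\to\R((z))^\hd$ by
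\begin{equation} \label{e:action}
(\gamma G)(M,Q,v)=\sgn(\det\gamma)\sum_{r\in\Z^n/\gamma\Z^n}G\big(\gamma^tM,\gamma^{-1}Q,\gamma^{-1}(r+v)\big).
\end{equation}
The module $\cF$ consists of the functions fixed by all nonzero integer scalars; this condition is the \emph{distribution relation}. An element of $\Gamma$ acts on $\cF$ through any of its nonzero integral multiples.

Our functions depend on $M$ and $z$ only through
\[
y=zM^t,
\]
and replacing $M$ by $\gamma^tM$ replaces $y$ by $y\gamma$. Let $\cR$ be the ring of germs at $0$ of the form $g(y)/p(y)$, where $g$ is holomorphic with real Taylor coefficients and $p$ is a product of forms $yw$ with $w\in\Q^n-\{0\}$. No entry of $M^tw$ is zero, so the substitution $y=zM^t$ maps $\cR$ into $\R((z))^\hd$. We may therefore compute in $\cR$.

The Solomon--Hu pairing of \cite{So}, \cite{HS} sends $\Phi_\Sh$ to
\[
\Psi_\Sh(A,M,Q,v)=\sgn(\det\sigma)\sum_{a\in v+\Z^n}c_Q(\sigma)(a)\,e^{ya}.
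\]
This is zero if $\det\sigma=0$. Otherwise the sum converges where all $\mathrm{Re}(y\sigma_j)<0$, and it is continued meromorphically as follows. Choose positive multiples $\tau_j\in\Z^n$ of the $\sigma_j$, and put
\[
\Pi=\sum_j(0,1)\tau_j,\qquad \Pi_Q=\{a:\ a+\epsilon Q\in\Pi\text{ for all small }\epsilon>0\}.
\]
By \eqref{e:cq}, the translates of $\Pi_Q$ by $\sum\Z_{\ge0}\tau_j$ partition $C_Q$. Hence
\begin{equation} \label{e:psish}
\Psi_\Sh(A,M,Q,v)=\frac{\sgn(\det\tau)}{\prod_j(1-e^{y\tau_j})}\sum_{a\in\Pi_Q\cap(v+\Z^n)}e^{ya}\ \in\ \cR.
\end{equation}

We need Shintani's operator $\Delta^{(k)}$ only on $\R[[z]]$, where it is $(\partial_{z_1}\cdots\partial_{z_n})^k$ followed by evaluation at $0$. Put $f_M(x)=\prod_j(xM)_j$. For $g$ holomorphic at $0$, the chain rule gives
\begin{equation} \label{e:delta}
\Delta^{(k)}g(zM^t)=\big(f_M(\partial_y)^kg\big)(0).
\end{equation}

\section{Comparison with Sczech's cocycle} \label{s:compare}

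\subsection{Sczech's series}

For nonzero $\tau_1,\dots,\tau_n\in\Q^n$, consider the rational function of a row vector $u$ given by
\[
f(\tau)(u)=\frac{\det(\tau_1,\dots,\tau_n)}{(u\tau_1)\cdots(u\tau_n)}.
\]
It is unchanged when a column $\tau_j$ is rescaled. Take the identity \eqref{e:cramer} for $\tau_0,\dots,\tau_n$, multiply it by $u$, and divide by $\prod_iu\tau_i$. The result is
\begin{equation} \label{e:fcoc}
\sum_{i=0}^n(-1)^if(\tau_0,\dots,\hat\tau_i,\dots,\tau_n)=0.
\end{equation}

Write $e(s)=e^{2\pi is}$. The symbol $\sum_x(\cdots)|_Q$ stands for $\lim_{t\to\infty}\sum_{|xQ|<t}(\cdots)$. For $x\in\Z^n-\{0\}$, let $\varpi_i=\varpi(A_i,x)$ be the first column of $A_i$ whose product with $x$ is nonzero. The three functions to be compared are
\begin{align*}
\PsiZ(A,M,Q,v)&=\sum_{x\in\Z^n-\{0\}}e(xv)\,f(\varpi_1,\dots,\varpi_n)(2\pi ix-y)\,\Big|_Q,\\
\Psi_\Sh^+(A,M,Q,v)&=\tfrac12\big(\Psi_\Sh(A,M,Q,v)+\Psi_\Sh(A,M,-Q,v)\big),\\
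\PsiP(A,M,Q,v)&=-f(\sigma)(-y)=\frac{(-1)^{n+1}\det\sigma}{\prod_jy\sigma_j}.
\end{align*}
The first is the power series form of Sczech's cocycle, as defined in \cite[\S3.3]{CDG}. Its convergence is part of what we prove.

\begin{theorem} \label{t:compare}
The functions $\PsiZ$, $\Psi_\Sh^+$ and $\PsiP$ lie in $Z^{n-1}(\Gamma,\cF)$, and
\[
\PsiZ-\Psi_\Sh^+-\PsiP=dH
\]
for the homogeneous cochain $H\in C^{n-2}(\Gamma,\cF)$ given in \eqref{e:H}.
\end{theorem}

\subsection{$Q$-summation as a Dirichlet integral}

Fix $Q\in\R^n_\Irr$ and a nonsingular $\tau\in M_n(\Z)$, and let $\Pi$ be the open parallelepiped on its columns. Put $p(y)=\prod_jy\tau_j$, and let $y$ range over the polydisc $U=\{y\in\C^n:|y\tau_j|<\pi\text{ for all }j\}$. Implied constants depend only on $\tau$ and $Q$.

Define a bounded function on the torus $\R^n/\Z^n$ by
\[
F(v)=\sgn(\det\tau)\prod_j\frac{y\tau_j}{1-e^{y\tau_j}}\sum_{a\in\Pi\cap(v+\Z^n)}e^{ya},
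\]
with removable singularities in $y$ filled in. For $x\in\Z^n$ we have
\[
\int_\Pi e^{(y-2\pi ix)a}\,da=|\det\tau|\prod_j\frac{1-e^{y\tau_j}}{2\pi ix\tau_j-y\tau_j}.
\]
So the Fourier coefficients of $F$ are
\begin{equation} \label{e:coeff}
\hat F(x)=\det\tau\prod_j\frac{y\tau_j}{2\pi ix\tau_j-y\tau_j}=p(y)\,f(\tau)(2\pi ix-y).
\end{equation}
They are holomorphic on $U$, and the $j$th factor has modulus at most $2/(1+|x\tau_j|)$.

\begin{prop} \label{p:fourier}
For each $t>0$, the series $S_t(v)=\sum_{|xQ|<t}\hat F(x)e(xv)$ converges absolutely and uniformly in $(y,v)\in U\times\R^n$. Moreover $S_t(v)=O(1)$, and for every $y$ and $v$,
\[
\lim_{t\to\infty}S_t(v)=\lim_{\epsilon\to0^+}\tfrac12\big(F(v+\epsilon Q)+F(v-\epsilon Q)\big).
\]
\end{prop}

\begin{proof}
We first show that distant slabs contribute little: for $c\in\R$,
\begin{equation} \label{e:slab}
\sum_{|xQ-c|\le1}\ \sup_{y\in U}|\hat F(x)|\ \ll\ (1+|c|)^{-1/n}.
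\end{equation}
Put $m=x\tau\in\Z^n$ and $q=\tau^{-1}Q$. Then $xQ=mq$, and no $q_j$ is zero. Consider the terms in which $|m_j|$ is the largest of the $|m_i|$. For these $1+|m_j|\gg1+|c|$, so
\[
\prod_i(1+|m_i|)^{-1}\ll(1+|c|)^{-1/n}\prod_{i\ne j}(1+|m_i|)^{-1-1/n}.
\]
Once the $m_i$ with $i\ne j$ are chosen, the condition $|mq-c|\le1$ leaves $O(1)$ values of $m_j$. Summing over these $m_i$ and over $j$ proves \eqref{e:slab}, and with it the first assertion.

We may now smooth the cutoff. Let $\rho_t$ be the convolution of $\1_{(-t,t)}$ with $\max(1-|\xi|,0)$. It has values in $[0,1]$, and it agrees with $\1_{(-t,t)}$ except within distance $1$ of $\pm t$. By Fourier inversion,
\[
\rho_t(\xi)=\int_\R\phi(s)\,\frac{\sin2\pi ts}{\pi s}\,e(s\xi)\,ds,\qquad\text{where }\phi(s)=\Big(\frac{\sin\pi s}{\pi s}\Big)^2.
\]
Hence the periodic function
\[
T_t(v)=\int_\R F(v+sQ)\,\phi(s)\,\frac{\sin2\pi ts}{\pi s}\,ds
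\]
has Fourier coefficients $\hat F(x)\rho_t(xQ)$, which are absolutely summable by \eqref{e:slab}. The function $F$ is continuous outside $\partial\Pi+\Z^n$, and every line of direction $Q$ meets this set in only countably many points. By dominated convergence $T_t$ is continuous, so it equals its Fourier series at every point. Applying \eqref{e:slab} with $c=\pm t$, we get
\[
S_t(v)=T_t(v)+O\big((1+t)^{-1/n}\big).
\]

Finally, $T_t(v)$ is the Dirichlet integral of $g(s)=F(v+sQ)\phi(s)$. Since $\Pi$ is bounded and convex, on any unit interval $F(v+sQ)$ is a sum of $O(1)$ exponentials, each cut off to a subinterval on which it and its derivative are $O(1)$. Also $\phi,\phi'\ll(1+s^2)^{-1}$. Thus $g$ vanishes at $\pm\infty$ and has total variation $O(1)$. We conclude as in the Dirichlet--Jordan theorem. With $\Si(u)=\int_0^u\frac{\sin s}{s}\,ds$, integration by parts gives
\[
T_t(v)=-\frac1\pi\int_\R\Si(2\pi ts)\,dg(s).
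\]
The integrand is bounded and tends to $\frac\pi2\sgn s$ as $t\to\infty$. So $T_t(v)$ is $O(1)$ and tends to $\frac12(g(0^+)+g(0^-))$.
\end{proof}

Call $B\subset\Z^n$ \emph{constructible} if it is a finite Boolean combination of sets $\{x:xw=0\}$ with $w\in\Q^n$.

\begin{cor} \label{c:sums}
Let $B$ be constructible and let $\tau_1,\dots,\tau_n\in\Q^n-\{0\}$. After multiplication by $\prod_jy\tau_j$, the series
\[
E(B,\tau)=\sum_{x\in B}e(xv)\,f(\tau)(2\pi ix-y)\,\Big|_Q
\]
converges uniformly near $y=0$, and $E(B,\tau)\in\cR$. Furthermore,
\begin{equation} \label{e:key}
E(\Z^n,\sigma)=\Psi_\Sh^+(A,M,Q,v).
\end{equation}
\end{cor}

\begin{proof}
For a singular matrix everything vanishes. Otherwise, rescale the columns by positive integers to make the matrix integral. Comparison with \eqref{e:psish} shows that $F(v\pm\epsilon Q)$ tends to $p(y)\Psi_\Sh(A,M,\pm Q,v)$ when $\tau$ is the rescaled $\sigma$. So \eqref{e:key} follows from \eqref{e:coeff} and Proposition~\ref{p:fourier}.

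The function $\1_B$ is an integer combination of characteristic functions of sets $\{x:xW=0\}$, where $W$ is an $n\times r$ integer matrix. The part of $S_t(v)$ indexed by such a set is
\[
\int_{[0,1]^r}S_t(v+Wu)\,du.
\]
These integrals are holomorphic on $U$ and uniformly bounded. They converge as $t\to\infty$ by dominated convergence, and do so locally uniformly by Montel's theorem. For real $y$ they are real, because conjugation exchanges the terms $x$ and $-x$.
\end{proof}

\subsection{The prism coboundary}

\begin{proof}[Proof of Theorem~\ref{t:compare}]
Let $\theta$ be a word of length $n$ in the letters $\sigma_1,\dots,\sigma_k$, $\varpi_1,\dots,\varpi_k$. Given $A\in\Gamma^k$ and $x\ne0$, it names a matrix $\theta(A,x)$. Put
\[
\langle\theta\rangle(A)=\sum_{x\in\Z^n-\{0\}}e(xv)\,f(\theta(A,x))(2\pi ix-y)\,\Big|_Q.
\]
The index set splits into finitely many constructible sets on which $\theta(A,x)$ is constant. So the sum lies in $\cR$ by Corollary~\ref{c:sums}.

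Apply a nonsingular integer matrix $\gamma$ as in \eqref{e:action}. The sum over $r$ multiplies the terms indexed by $x\gamma$, for $x\in\Z^n$, by $|\det\gamma|$, and it kills the others. The cutoff $|x\gamma\cdot\gamma^{-1}Q|<t$ is again $|xQ|<t$. Since
\[
\det(\gamma)\,f(\tau)(u\gamma)=f(\gamma\tau)(u),\qquad\gamma\,\theta(A,x\gamma)=\theta(\gamma A,x),
\]
we obtain $\gamma\big(\langle\theta\rangle(A)\big)=\langle\theta\rangle(\gamma A)$. For scalar $\gamma$ the right side is $\langle\theta\rangle(A)$, which is the distribution relation. Hence $\langle\theta\rangle\in C^{k-1}(\Gamma,\cF)$. The same computation for the single term $x=0$ shows that $\PsiP\in C^{n-1}(\Gamma,\cF)$.

The definition of $\PsiZ$, and \eqref{e:key} with its term $x=0$ removed, give
\[
\langle\varpi_1\cdots\varpi_n\rangle=\PsiZ,\qquad\langle\sigma_1\cdots\sigma_n\rangle=\Psi_\Sh^++\PsiP.
\]
Write $\partial[c_1\cdots c_k]=\sum_j(-1)^{j-1}[c_1\cdots\hat c_j\cdots c_k]$, and extend $\langle\ \rangle$ linearly. By \eqref{e:fcoc} it vanishes on the image of $\partial$, so both cochains above are cocycles. So is $\PsiP$, again by \eqref{e:fcoc}.

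Define the prism operator on lists of indices by
\[
D[j_1\cdots j_k]=\sum_{i=1}^k(-1)^{i-1}[\sigma_{j_1}\cdots\sigma_{j_i}\varpi_{j_i}\cdots\varpi_{j_k}].
\]
It satisfies
\begin{equation} \label{e:prism}
(\partial D+D\partial)[1\cdots n]=[\varpi_1\cdots\varpi_n]-[\sigma_1\cdots\sigma_n].
\end{equation}
Indeed, the terms of $\partial D$ that delete $\sigma_i$ or $\varpi_i$ from the $i$th word telescope to the right side. The terms that delete any other letter are those of $D\partial$, with opposite sign. Now set
\begin{equation} \label{e:H}
H=\sum_{i=1}^{n-1}(-1)^{i-1}\langle\sigma_1\cdots\sigma_i\varpi_i\cdots\varpi_{n-1}\rangle\in C^{n-2}(\Gamma,\cF).
\end{equation}
Then $dH=\langle D\partial[1\cdots n]\rangle$, and applying $\langle\ \rangle$ to \eqref{e:prism} proves the theorem.
\end{proof}

\subsection{Sczech's normalization}

We check that $\PsiZ$ specializes to the cocycle as Sczech defined it. Let $B$ be a constructible set on which $(\varpi_1,\dots,\varpi_n)$ is a fixed nonsingular matrix $\tau$. No $x\tau_j$ vanishes on $B$, so every term of $E(B,\tau)$ is holomorphic at $y=0$. By Corollary~\ref{c:sums}, the Taylor coefficients of $p(y)E(B,\tau)$ may be computed term by term. In the coordinates $y\tau_j$, division by $p(y)$ only shifts these coefficients. Thus $\PsiZ$ is holomorphic at $0$, and for every homogeneous polynomial $P$,
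\[
\big(P(\partial_y)\PsiZ\big)(0)=(2\pi i)^{-n-\deg P}\sum_{x\ne0}e(xv)\,\big(P(-\partial)f(\varpi_1,\dots,\varpi_n)\big)(x)\,\Big|_Q.
\]
The right side is Sczech's $\tilde\Psi_{\mathrm Z}(A,P,Q,v)$. By \eqref{e:delta}, it follows that $\Delta^{(k)}\PsiZ(A,M,Q,v)=\tilde\Psi_{\mathrm Z}(A,f_M^k,Q,v)$.

\section{The smoothed cocycle} \label{s:integral}

\subsection{Smoothing at $\ell$}

Let $\Gamma_\ell$ be the group of matrices in $\GL_n(\Z_{(\ell)})$ whose first column is divisible by $\ell$ below its top entry. Put $\pi_\ell=\mathrm{diag}(\ell,1,\dots,1)$ and $\Lambda=\pi_\ell^{-1}\Z^n$. For $A\in\Gamma_\ell^n$, the smoothed cocycle is
\[
\Psi_{\Sh,\ell}(A,M,Q,v)=\Psi_\Sh(\pi_\ell A\pi_\ell^{-1},\pi_\ell^{-1}M,\pi_\ell Q,\pi_\ell v)-\ell\,\Psi_\Sh(A,M,Q,v).
\]
The substitution $a\mapsto\pi_\ell a$ shows that the first term is the sum defining $\Psi_\Sh(A,M,Q,v)$, taken over $v+\Lambda$ in place of $v+\Z^n$.

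\subsection{Integrality}

By \eqref{e:delta}, Theorem~\ref{i:integral} is the case $P=f_M^k$ of the following statement.

\begin{theorem}
The function $\Psi_{\Sh,\ell}(A,M,Q,v)$ is holomorphic at $y=0$. If a polynomial $P$ maps $v+\Lambda$ into $\Z[1/\ell]$, then $\big(P(\partial_y)\Psi_{\Sh,\ell}\big)(0)\in\Z[1/\ell]$.
\end{theorem}

\begin{proof}
We may assume $\det\sigma\ne0$. Choose a positive integer $N$ prime to $\ell$ with $N\sigma$ integral, and form $\Pi_Q$ from the vectors $\tau_j=N\sigma_j/\ell$. Since $A_j\in\Gamma_\ell$, each $\tau_j$ lies in $\Lambda$ but not in $\Z^n$. So for a nontrivial character $\psi$ of $\Lambda/\Z^n$, each $\zeta_j=\psi(\tau_j)$ is a primitive $\ell$th root of unity. On $\Lambda$ we have $1-\ell\,\1_{\Z^n}=-\sum_{\psi\ne1}\psi$. Summing as in \eqref{e:psish} gives
\[
\Psi_{\Sh,\ell}=-\sgn(\det\sigma)\sum_{\psi\ne1}\ \sum_{a\in\Pi_Q\cap(v+\Lambda)}\frac{\psi(a-v)\,e^{ya}}{\prod_j(1-\zeta_je^{y\tau_j})},
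\]
which is holomorphic at $0$. Expand each factor as
\[
\frac1{1-\zeta_je^{y\tau_j}}=\sum_{m\ge0}\frac{\zeta_j^m}{(1-\zeta_j)^{m+1}}\,(e^{y\tau_j}-1)^m.
\]
The coefficients lie in $\Z[1/\ell][\mu_\ell]$, because $1-\zeta_j$ divides $\ell$. The functional $g\mapsto(P(\partial_y)g)(0)$ sends $e^{ya}$ to $P(a)$. It therefore sends $e^{ya}\prod_j(e^{y\tau_j}-1)^{m_j}$ into $\Z[1/\ell]$, and it kills this function when $\sum m_j>\deg P$. The value in question thus lies in $\Z[1/\ell][\mu_\ell]$. Galois conjugation permutes the contributions of the characters $\psi$, so the value lies in $\Z[1/\ell]$.
\end{proof}

\end{document}
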